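\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zD}{\Delta}
\newcommand{\zg}{\gamma}
\newcommand{\ot}{\otimes}
\newcommand{\un}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\cro}{cr}
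\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\Loc}{\mathsf{Loc}}
\newcommand{\recoll}[3]{\xymatrix@C=3pc{#1\ar[r]&#2\ar@/_1.3pc/[l]\ar@/^1.3pc/[l]\ar[r]&#3\ar@/_1.3pc/[l]\ar@/^1.3pc/[l]}}

\begin{document}

\title[Surface cuts and symmetric powers]{Surface cuts and recollements of Fukaya categories of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Jin and Schroll showed that a cut of a marked surface which creates no punctures induces a recollement of its partially wrapped Fukaya category. We extend this to all symmetric powers of the surface, modelled by strand algebras over an arbitrary field, and to all cuts. If the cut creates no punctures, the category of the $n$-th power is glued by recollements from tensor products of the categories of symmetric powers of two smaller surfaces. We prove that this condition on the cut is also necessary. For an arbitrary cut we obtain a stratification of the unbounded derived category, in which the tensor products are corrected by Koszul complexes attached to the new punctures. As an application, we determine which symmetric powers have a full exceptional sequence.
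\end{abstract}

\maketitle

\section*{Introduction}

An admissible dissection $\zD$ of a marked surface $(S,M)$ determines a gentle algebra $A(\zD)$, whose perfect derived category is the partially wrapped Fukaya category of the surface \cite{HKK,LP}. This algebra is the first member of a family of dg algebras $A_n(\zD)$, the strand algebras of bordered Heegaard Floer theory \cite{LOT,Za,MR}. Their idempotents are the $n$-element subsets of $\zD$. For a surface without punctures, and in characteristic two, Auroux \cite{Au1,Au2} identified
\[\W_n(\zD):=\per A_n(\zD)\]
with the partially wrapped Fukaya category of the symmetric power $\Sym^n(S)$. A subset of $\zD$ corresponds to the product of its arcs.

Recollements \cite{BBD} describe how a triangulated category is glued from two smaller ones. A subset $L\subset\zD$ generates a marked surface $S(L)$, and cutting along $L$ gives a surface $S_L$ with a dissection $\zD_L$. Chang, Jin and Schroll \cite[Theorem 4.1]{CJS} proved that $\W_1(\zD)$ is a recollement of $\W_1(\zD_L)$ and $\W_1(L)$, provided that $S(L)$ has no punctures. Semiorthogonal decompositions for gentle algebras have been studied further in \cite{KS,HLZ}, and localisations at band objects in \cite{Bo}. All of these results concern $n=1$.

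In this paper we treat every $n$ and every $L$. Let $\F_i\subset\W_n(\zD)$ be the thick subcategory generated by the subsets containing at least $i$ arcs of $L$, so that
\[0=\F_{n+1}\subset\F_n\subset\dots\subset\F_0=\W_n(\zD),\qquad \F_n\simeq\W_n(L).\]
We write $\W_i(L)\boxtimes\W_j(\zD_L)$ for $\per(A_i(L)\ot A_j(\zD_L))$.

\begin{theoremA}[Theorem \ref{Thm:Fukaya}]\label{A}
Let $(S,M,\zD)$ be a dissected surface without punctures, let $L\subset\zD$ and let $n\ge1$.
\begin{enumerate}[\rm(1)]
\item If $S(L)$ has no punctures, then for every $0\le i\le n$ there is a recollement
\[\recoll{\W_i(L)\boxtimes\W_{n-i}(\zD_L)}{\F_i}{\F_{i+1}.}\]
\item If $S(L)$ has a puncture and $0\ne\F_i\ne\W_n(\zD)$, then the inclusion of $\F_i$ into $\W_n(\zD)$ has neither a left nor a right adjoint.
\end{enumerate}
\end{theoremA}

The theorem of \cite{CJS} is the case $n=1$, $i=0$ of (1); see Remark \ref{Rem:graded} for the gradings.

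By (2), a statement for all $L$ has to be made for the localising subcategories $\D_i=\Loc(\F_i)$ of the unbounded derived category. The obvious guess is that $\D_i/\D_{i+1}$ is the derived category of $A_i(L)\ot A_{n-i}(\zD_L)$. This holds for $n=1$ by \cite[Theorem 3.1]{CJS}, but it fails for $n=2$ (Example \ref{Ex:annulus}). The reason is that each puncture $O$ created by the cut gives a central element $y_O$ of $A_{n-i}(\zD_L)$, which enters the differential. For a set $K$ of such punctures, let $A_{n-i}(\zD_L)/y_K$ be the Koszul complex of the $y_O$ with $O\in K$.

\begin{theoremA}[Theorems \ref{Thm:cut} and \ref{Thm:strata}]\label{B}
Let $(S,M,\zD)$ be any dissected marked surface and let $L\subset\zD$ be any subset.
\begin{enumerate}[\rm(1)]
\item There is a recollement
\[\recoll{\D(A_n(\zD_L))}{\D(A_n(\zD))}{\D_1.}\]
\item Suppose that $A(\zD)$ is finite dimensional. Let $\Pi$ be the set of punctures of $S(L)$, and remove $|\Pi|$ arcs from $L$ to obtain a set $L'$ such that $S(L')$ has no punctures. Then $\D_i/\D_{i+1}$ has a stratification whose strata are
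\[\D\bigl(A_{i-|K|}(L')\ot A_{n-i}(\zD_L)/y_K\bigr),\qquad K\subset\Pi .\]
\end{enumerate}
\end{theoremA}

Our second aim is to decide when $\W_n(\zD)$ has a full exceptional sequence. For $n=1$ the answer is given in \cite[Section 5.2]{CJS}.

\begin{theoremA}[Theorem \ref{Thm:excep}]
Let $(S,M,\zD)$ be connected and without punctures, let $g$ be its genus and let $0\le n\le|\zD|$. Then $\W_n(\zD)$ has no full exceptional sequence if and only if $S$ has one boundary component, with one $\circ$-point, and $0<n<2g$.
\end{theoremA}

The closest earlier results for $n\ge2$ are the following. If $L$ is a single arc around a stop, the cut corresponds to stop removal \cite{GPS}; see \cite{DJL}, where the symmetric powers of discs are studied in detail. Shende and Zhou \cite{SZ} express the gluing of surfaces along strips as a relative tensor product of Fukaya categories of symmetric powers. Koseki \cite{Ko} proves a decomposition of the same shape as Theorem \ref{A}(1) for the symmetric products of a dg category, which are a different construction.

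Our proofs are algebraic. The main tool is an explicit bimodule for an arc slide. In characteristic two and without punctures, the exact triangle of an arc slide is due to Auroux \cite{Au2}, and it could replace our bimodule in the proof of Theorem \ref{A}(1). Other models of arc slides are given in \cite{LOT2,Zh}. Our signs extend those of Khovanov \cite{Kh}, and the idea of encoding them in a spin extension is due to Gallais \cite{Ga}.

We point out the limits of our results. For $n\ge2$ we work with a $\Z/2$-grading. A $\Z$-grading then exists only in genus zero (see \cite[Section 1]{DJL}), and we do not discuss it. Outside Auroux's setting we take $\per A_n(\zD)$ as the definition of $\W_n(\zD)$, and make no comparison with counts of holomorphic curves. Finally, Theorem \ref{B}(2) does not cover infinite dimensional $A(\zD)$.

\section*{Conventions}
We work over an arbitrary field $k$. All dg categories are $\Z/2$-graded, and modules are contravariant. Paths are concatenated from left to right, while morphisms are composed from right to left. For a set of arcs $W$ we abbreviate $W\cup\{\zg\}$ to $W\zg$. For a non-zero real vector $v$ we put $\un v=v/\|v\|$.

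\section{Preliminaries}

\subsection{DG categories and recollements}\label{ss:dg}
A thick subcategory is \emph{admissible} if its inclusion has both adjoints. A recollement of $\mathcal T$ with left term $\mathcal Y$ and right term $\X$ amounts to a triple $(\X,\mathcal Y,\mathcal Z)$ of thick subcategories such that $(\X,\mathcal Y)$ and $(\mathcal Y,\mathcal Z)$ are $t$-structures \cite[1.4.4]{BBD}.

Let $U$ be a set of objects of a dg category $A$. Then $\D(A)$ is a recollement with left term $\D(A)/\Loc(U)\simeq\Loc(U)^\perp$ and right term $\Loc(U)$ \cite{Ne}. The left term is the derived category of the dg quotient $A/U$ \cite{Dr}. The complex $(A/U)(X,Y)$ is the cone of the composition map from the bar complex,
\begin{equation}\label{eq:bar}
\bigoplus_{s\ge1}\ \bigoplus_{U_1,\dots,U_s\in U}A(U_s,Y)\ot\dots\ot A(U_1,U_2)\ot A(X,U_1)\longrightarrow A(X,Y).
\end{equation}
Up to quasi-equivalence, this quotient commutes with tensoring by a dg category. A \emph{stratification} is a finite chain of localising subcategories generated by compact objects, and its \emph{strata} are the successive quotients. Each step of such a chain is a recollement. All equivalences below are induced by dg bimodules.

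\subsection{Marked surfaces and arc diagrams}
We use marked surfaces and admissible dissections as in \cite{OPS,CJS}, and encode them as follows. An \emph{arc diagram} is a compact oriented $1$-manifold $Z$ with a finite set $\zD$ of disjoint pairs $\{x,\bar x\}$ of interior points. The pairs are called \emph{arcs} and their elements \emph{endpoints}. Components of $Z$ without endpoints may be added or discarded.

A dissected surface gives one interval for each $\circ$-point on the boundary and one circle for each $\circ$-puncture. On these we mark the incident ends of arcs in anticlockwise order. The gentle algebra $A(\zD)$ has a basis consisting of one \emph{trivial path} for each arc, together with the non-constant positively oriented paths in $Z$ between endpoints. Two non-trivial paths which do not concatenate in $Z$ have product zero. So $A(\zD)$ is finite dimensional exactly when $Z$ has no circles.

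Let $L\subset\zD$. Then $(Z,L)$ is the arc diagram of $S(L)$. To \emph{cut along $L$}, we open $Z$ at each endpoint $x$ of $L$ and glue the segment arriving at $x$ to the segment leaving $\bar x$. This gives a manifold $Z_L$, on which the remaining arcs form an arc diagram $\zD_L$. Its arrows and relations are those of \cite[Definition 2.8]{CJS}, so it is the arc diagram of $S_L$. Cuts along disjoint subsets commute.

A \emph{closed face} of $L$ is a circle of $Z_L$ which contains a gluing point. The closed faces correspond to the $\bullet$-punctures of $S(L)$. Thus $S$ has no punctures if and only if $Z$ has no circles and $\zD$ has no closed faces.

\subsection{Strand algebras}\label{ss:strands}
Let $\Pin(n)$ be the group generated by the unit vectors in the Clifford algebra of $\mathbb R^n$, with $v^2=\|v\|^2$. Each $g\in\Pin(n)$ has a parity $|g|$ and acts on $\mathbb R^n$ by the rule
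\begin{equation}\label{eq:pin}
(g\cdot v)\,g=(-1)^{|g|}g\,v .
\end{equation}
Unit vectors act as reflections, and $\Pin(n)\to O(n)$ is onto with kernel $\{\pm1\}$.

A \emph{framed set} is an $n$-element subset $s\subset Z$ with an orthonormal basis $(v_x)_{x\in s}$ of $\mathbb R^n$ consisting of vectors $\pm e_j$. A \emph{braid} $D\colon s\to s'$ consists of $n$ homotopy classes of paths, its \emph{strands}, which join $s$ bijectively to $s'$. A \emph{lift} of $D$ is an element $g\in\Pin(n)$ which carries the vector at the start of each strand to the vector at its end.

In the universal cover of a component of $Z$, a strand \emph{overtakes} another if it starts earlier and ends later. Such a pair, up to deck transformations, is a \emph{crossing}, and $\cro(D)$ is the number of crossings. We \emph{resolve} a crossing $\chi$ by exchanging its two ends $y<y'$. This gives a braid $D_\chi$, and we put $\rho_\chi=\un{v_y-v_{y'}}$.

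Let $\N_n(Z)$ be the category of framed sets whose morphisms are spanned by the pairs $(D,g)$ of a braid and a lift. Here $(D,g)$ has parity $|g|$ and $(D,-g)=-(D,g)$. We define $(D',g')\circ(D,g)$ to be the concatenation with the lift $g'g$ if no pair of strands crosses twice in the cover, and zero otherwise. Put
\begin{equation}\label{eq:d}
d(D,g)=\sum_{\cro(D_\chi)=\cro(D)-1}(D_\chi,\rho_\chi g).
\end{equation}
For neighbouring points $y<y'$ of $s$, the \emph{simple crossing} $\sigma$ is the braid exchanging them, with the lift $\un{v_y-v_{y'}}$.

\begin{Lem}\label{Lem:N}
$\N_n(Z)$ is a dg category and $d\sigma=1$. In particular, a complex of morphisms which is stable under composition with a simple crossing is acyclic.
\end{Lem}
\begin{proof}
The braids from $s$ to itself form a product of symmetric and extended affine symmetric groups, with length function $\cro$. We apply the word property of Coxeter groups \cite[Theorem 3.3.1 and Section 8.3]{BB}. It shows that $\N_n(Z)$ is generated by the subcategory of morphisms without crossings and by the simple crossings. The relations are the rule \eqref{eq:pin} for moving the former past the latter, together with
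\[\sigma^2=0,\qquad \sigma\sigma'=-\sigma'\sigma,\qquad\sigma\sigma''\sigma=\sigma''\sigma\sigma''.\]
Here $\sigma'$ shares no point with $\sigma$, and $\sigma''$ shares exactly one. These relations are respected by the odd derivation which kills the morphisms without crossings and sends each $\sigma$ to $1$. Its square is zero. On a reduced word it deletes one letter at a time, that is, it resolves one crossing. By \eqref{eq:pin}, the Leibniz sign turns into the factor $\rho_\chi$ of \eqref{eq:d}.
\end{proof}

\begin{Def}
The objects of the \emph{strand algebra} $A_n(\zD)$, which we view as a dg category, are the $n$-element subsets $X\subset\zD$ with a frame. A frame assigns vectors $v_x=-v_{\bar x}\in\{\pm e_j\}$ to the endpoints, with different $j$ for different arcs. A \emph{diagram} $X\to Y$ consists of $n$ basis paths of $A(\zD)$ joining $X$ bijectively to $Y$. The morphisms are spanned by diagrams with lifts, as above.

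To define the composition and the differential, we identify $X$ with the direct sum in $\N_n(Z)$ of the $2^n$ sets obtained by choosing one endpoint of each arc. We identify a diagram with the sum of the braids obtained by \emph{placing} each trivial strand at either endpoint of its arc.
\end{Def}

We will repeatedly use the following observation.
\begin{enumerate}
\item[$(*)$] In a double crossing, each of the two strands overtakes the other once. A third strand affects $\cro(D)-\cro(D_\chi)$ only if it is overtaken by one strand of $\chi$ and overtakes the other. So a strand which overtakes nothing plays no role in either condition.
\end{enumerate}
Trivial strands overtake nothing, and a resolution produces two non-trivial positive paths. Hence the span of the diagrams is closed under composition and under $d$, and $A_n(\zD)$ is well defined.

A change of frame changes an object by an isomorphism or a shift, so we usually suppress frames. We have $A_0(\zD)=k$, and $A_n(\zD)$ is empty unless $0\le n\le|\zD|$. The category $A_1(\zD)$ is $A(\zD)$ with a $\Z/2$-grading. In characteristic two the lifts can be ignored, and we recover the algebras of \cite{LOT,Za,MR}.

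Let $O$ be a circle of $Z$. For an endpoint $x\in O$ of an arc of $X$, consider the diagram $X\to X$ which has one full turn around $O$ at $x$ and is otherwise trivial. Let $y_O$ be the sum of these diagrams, each with the lift $1$.

\begin{Lem}\label{Lem:y}
The element $y_O$ is closed and central.
\end{Lem}
\begin{proof}
Resolving the turn at $x$ with a trivial strand at $x'$ gives the same diagram as resolving the turn at $x'$ with a trivial strand at $x$. The two vectors $\rho_\chi$ are opposite, so $dy_O=0$. Both $y_O\circ D$ and $D\circ y_O$ are the sum of the ways of adding one turn to a strand of $D$ which lies, or is placed, on $O$ and which is not overtaken.
\end{proof}

For a set $K$ of circles, $A_n(\zD)/y_K$ denotes the dg category obtained by adjoining odd supercentral variables $\xi_O$ for $O\in K$, with $\xi_O^2=0$ and $d\xi_O=y_O$.

\section{Derived equivalences arising from arc slides}

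Let $\ell=\{p,q\}$ and $\zg=\{o,c\}$ be distinct arcs of $\zD$ such that $c$ immediately precedes $p$. The \emph{forward slide} of $c$ over $\ell$ replaces $c$ by a new point $c'$ immediately after $q$. We write $\zg'=\{o,c'\}$, and $\zD'$ for the new arc diagram. The inverse operation is a \emph{backward slide}. The main result of this section is the following.

\begin{Thm}\label{Thm:slide}
There is an equivalence $\D(A_n(\zD'))\to\D(A_n(\zD))$ which, up to shifts, acts by
\[X\mapsto X\ \ (\zg'\notin X),\qquad W\zg'\ell\mapsto W\zg\ell,\qquad W\zg'\mapsto\Cone(W\zg\to W\ell)\ \ (\ell\notin W).\]
\end{Thm}

Identifying $\zg$ with $\zg'$, we obtain the form in which the theorem will be used.

\begin{Cor}\label{Cor:slide}
Let $U$ be a family of $n$-element subsets such that $W\ell\in U$ whenever $W\zg\in U$ and $\ell\notin W$. Then the equivalence matches the thick subcategories generated by $U$ on the two sides. Modulo these, it fixes an object $X$ up to shift, except possibly when $X=W\zg$ with $\ell\notin W$ and $W\ell\notin U$.
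\end{Cor}

\subsection{The bimodule of a slide}
Put $A=A_n(\zD)$ and $A'=A_n(\zD')$. We mark both $c$ and $c'$ on $Z$, so that the paths $a=[c,p]$ and $b=[q,c']$ are disjoint and contain no further endpoints. Then $a$ and $b$ overtake nothing. For $X\in A$ and $X'\in A'$ we define $B(X,X')=B_0(X,X')\oplus R(X,X')$ as follows.

The space $B_0$ is spanned by diagrams with lifts from $X$ to $X'$. A strand is a non-constant positive path, a trivial path of an arc of $\zD\setminus\{\zg\}$, or the constant path $\epsilon\colon\zg\to\zg'$ at $o$. As in Section \ref{ss:strands}, the category $\N_n(Z)$ makes $B_0$ a dg bimodule. We write $d_0$ for its differential and a dot for its actions.

The space $R$ is spanned by the diagrams consisting of a formal strand $\tau\colon\zg\to\zg'$ and a diagram of $A_{n-1}(\zD\setminus\{\zg\})$. The strand $\tau$ crosses nothing, and its product with a non-trivial path is zero. Lifts are required to send $v_c$ to $-v_{c'}$. This is again a dg bimodule, with differential $d_0$.

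The actions on $B$ are given by those on $B_0$ and $R$ and by the extra rule $ab=\tau$. Thus for $m\in B_0$ and $D\in A$ we have $m\circ D=m\cdot D+\mu(m,D)$, where $\mu(m,D)\in R$ vanishes unless $a\in D$ and $b\in m$. The action of $A'$ is similar. By $(*)$, the actions are associative and commute.

The differential is $d=d_0+d_1+d_2$, with the following maps $d_1,d_2\colon B_0\to R$.
\begin{enumerate}[\rm(1)]
\item If $m$ contains $\epsilon$, then $d_1$ replaces $\epsilon$ by $\tau$, and the lift $g$ by $v_{c'}g$.
\item Suppose that $m$ contains two distinct strands $au$ and $u'b$, where $u$ and $u'$ may be the trivial path of $\ell$. Let $y$ be the end of $au$. Then $d_2$ replaces these strands by $\tau$ and $u'u$, and the lift $g$ by $-\un{v_y+v_{c'}}g$.
\end{enumerate}
Both maps vanish on all other diagrams. The product $u'u$ is taken in $A(\zD)$, so it is zero unless $u$ or $u'$ is trivial.

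Reversing $Z$ and all strands, and inverting the lifts, exchanges $(A,a)$ with $(A',b)$. This \emph{mirror symmetry} satisfies $(f\circ h)^*=h^*\circ f^*$ and $(df)^*=(-1)^{|f|}d(f^*)$, by \eqref{eq:pin}.

\begin{Lem}
$B$ is a dg bimodule.
\end{Lem}
\begin{proof}
Besides $(*)$, we use two facts. Resolving two strands with neighbouring starts, or neighbouring ends, always lowers $\cro$ by one. Moving an end of a strand along $a$ or $b$ does not change its crossings if no other strand has an end there.

By \eqref{eq:pin}, $d_1\colon B_0\to R$ is an odd bimodule map which anticommutes with $d_0$. So only $d_2$ and $\mu$ need attention.

\emph{The Leibniz rule.} By mirror symmetry it suffices to show, for $m\in B_0$ and $D\in A$, that
\[d_0\mu(m,D)+d_2(m\cdot D)=\mu(d_0m,D)+d_2(m)\circ D+(-1)^{|m|}\mu(m,dD).\]
Call the five terms $T_1,\dots,T_5$, in this order. Each is a sum of diagrams with lifts $\rho\, g_mg_D$, and we call $\rho$ the vector of the summand. For $T_5$ it is $g_m\cdot\rho_\chi$. All terms vanish unless $m$ has a strand $u'b$. A resolution can create $a$ only from a trivial strand placed at $c$ or $p$, and $b$ only from a trivial strand placed at $q$.

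Let $\alpha$ be the strand of $D$ starting on $\zg$. If there is none, or if it is non-trivial and starts at $o$, all terms vanish. Three cases remain.

(a) \emph{$\alpha$ is trivial.} Then $T_1=T_3=0$. The other terms vanish unless $m$ has a strand $au$ distinct from $u'b$. Let $\beta$ be the strand of $D$ preceding $u'b$. Both $T_2$ and $T_4$ produce the strands $\tau$ and $\beta u'u$, with the same vector, and $T_5=0$. The only exception occurs when $u'$ is trivial and $\beta$ is a non-trivial path ending at $p$. Then $T_2=0$, and $T_5$ comes from resolving $\beta$ with $\alpha$ placed at $c$. It has the same diagram as $T_4$, and its vector is $g_m\cdot\un{v_c-v_p}=\un{v_y+v_{c'}}$. So $T_4+T_5=0$.

(b) \emph{$\alpha=a$.} Then $T_4=0$. If $b\in m$, then $T_2=0$, and $T_1=T_3+T_5$ is the Leibniz rule for the remaining strands. If $b\notin m$, then $T_1=T_5=0$, and $T_2,T_3$ vanish unless $m$ contains the trivial path of $\ell$. In that case $T_3$ comes from resolving $u'b$ with this path placed at $q$. It has the same diagram as $T_2$, and its vector is $\un{v_q-v_{c'}}=-\un{v_p+v_{c'}}$. So $T_2=T_3$.

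(c) \emph{$\alpha=au$ with $u$ non-trivial.} Then $T_1=T_3=T_4=0$. The terms $T_2,T_5$ vanish unless $b\in m$ and $D$ contains the trivial path of $\ell$. In that case $T_5$ comes from resolving $\alpha$ with this path placed at $p$, and it has the same diagram as $T_2$. Let $y_0$ be the end of $\alpha$, and $y$ the end of its continuation in $m$. The vector of $T_5$ is $g_m\cdot\un{v_p-v_{y_0}}=-\un{v_{c'}+v_y}$. So $T_2=T_5$.

\emph{The identity $d_0d_2+d_2d_0=0$.} We may assume that $m$ has a strand starting at $c$ and a strand ending at $c'$.

Suppose that $m$ contains $b$ and $au$. Then $d_2$ deletes $b$, moves the start of $au$ to $p$, and replaces $g$ by $-(-1)^{|g|}g\un{v_c+v_q}$. So it anticommutes with the resolutions not involving $b$. If $u$ is non-trivial, $d_2$ kills the resolutions involving $b$, and we are done. The case $a\in m$ is the mirror image. If $m$ contains both $a$ and $b$, we use both descriptions: the resolutions of $a$ and of $b$ cancel those of the trivial path of $\ell$ in $d_2m$, placed at $p$ and at $q$ respectively.

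Suppose that $m$ contains neither $a$ nor $b$. Then $d_2m=0$, and $d_2d_0m=0$ unless $m$ contains the trivial path of $\ell$. If it does, there are two terms, and they have the same diagram. We can resolve this path at $p$ with the strand starting at $c$, or at $q$ with the strand ending at $c'$; these two strands may coincide. Let $\rho_1$ be the vector of the first resolution and put $\rho=-\un{v_p+v_{c'}}$. The two lifts are $\rho\rho_1g$ and $(\rho\cdot\rho_1)\rho g$, which are opposite by \eqref{eq:pin}.
\end{proof}

\subsection{Invertibility}

\begin{proof}[Proof of Theorem \ref{Thm:slide}]
Let $F\colon\D(A')\to\D(A)$ be the derived tensor product with $B$, so that $FX'=B(-,X')$. For every $X\in A$ we find a twisted complex $X'$ over $A'$ and a cycle $\iota\in B(X,X')$ such that both maps
\[\iota\circ-\colon A(Y,X)\to B(Y,X'),\qquad -\circ\iota\colon A'(X',Y')\to B(X,Y')\]
are quasi-isomorphisms. The first gives $FX'\cong X$. The second then says that $F$ is bijective on morphisms starting at $X'$. The objects $X'$ will generate $\per A'$, so $F$ will be an equivalence.

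(1) If $\zg\notin X$, take $X'=X$ and the identity diagram. Both maps are isomorphisms.

(2) If $X=W\zg$ with $\ell\notin W$, take $X'=\Cone(b\colon W\ell\to W\zg')$ and $\iota=(a,\epsilon)$. We choose the lifts so that $b\circ a+d\epsilon=0$. The cone of $\iota\circ-$ is, up to shift, the cone of
\[(\epsilon,b)\colon\Cone\bigl(A(Y,W\zg)\xrightarrow{\,a\,}A(Y,W\ell)\bigr)\longrightarrow B(Y,W\zg').\]
This map is onto. Its kernel is spanned by the diagrams into $W\zg$ with a non-trivial strand $\beta$ ending at $c$, and the diagrams into $W\ell$ with a strand $\beta a$. So the kernel is the cone of an isomorphism. This proves the claim for $\iota\circ-$, and it computes $F(W\zg')$. The claim for $-\circ\iota$ is the mirror image.

(3) If $X=W\zg\ell$, take $X'=W\zg'\ell$ and $\iota=\iota_1-\iota_2$. Here $\iota_1$ contains $\epsilon$, $\iota_2$ contains $a$ and $b$, and all other strands are trivial. We choose the lifts so that $d_1\iota_1=d_2\iota_2$. By mirror symmetry it suffices to treat $\iota\circ-$.

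Let $A^c\subset A(Y,X)$ be spanned by the diagrams with a non-trivial strand ending at $c$. Let $B^c\subset B(Y,X')$ be spanned by those containing $\tau$ or a strand ending at $c'$. These are subcomplexes, and $\iota$ maps $A^c$ to $B^c$. On the quotients it acts as $\iota_1$, which is bijective on diagrams. It remains to consider $\iota_2\colon A^c\to B^c$.

Call a diagram \emph{long} if its strand into $\ell$ is $\beta a$ with $\beta$ non-trivial. The kernel of $\iota_2$ is spanned by the long diagrams of $A^c$. It is stable under the simple crossing at $c,p$, hence acyclic. The image is spanned by the long diagrams of $B^c$. In the cokernel, the diagrams containing $a$ or $\tau$ span a subcomplex. It is acyclic, since $d_2$ maps the former bijectively to the latter. The remaining quotient is spanned by the diagrams with one strand ending at $c'$ and another ending at $q$, possibly constant. It is stable under the simple crossing at $q,c'$, hence acyclic.
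\end{proof}

\section{Recollements arising from arbitrary cuts}

Fix an arc diagram $(Z,\zD)$, a subset $L\subset\zD$ and an integer $n$. Let $\F_i$ and $\D_i$ be the thick and the localising subcategory of $\D(A_n(\zD))$ generated by the objects $X$ with $|X\cap L|\ge i$. We first state the two results of this section.

\begin{Thm}\label{Thm:cut}
There is an equivalence $\D(A_n(\zD))/\D_1\simeq\D(A_n(\zD_L))$ which fixes, up to shift, every object disjoint from $L$. Hence there is a recollement
\[\recoll{\D(A_n(\zD_L))}{\D(A_n(\zD))}{\D_1.}\]
\end{Thm}

Suppose that $Z$ has no circles, and let $\Pi$ be the set of closed faces of $L$. If $\Pi\ne\emptyset$, choose an interval of $Z$ meeting a closed face, and on it the first segment which belongs to a closed face. This segment begins at an endpoint of an arc of $L$. Undoing the cut along that arc merges a circle with an interval. By induction there is a subset $L'\subset L$ without closed faces such that $|L\setminus L'|=|\Pi|$. We fix any such subset.

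\begin{Thm}\label{Thm:strata}
If $Z$ has no circles, then $\D_i/\D_{i+1}$ has a stratification with one stratum
\[\D\bigl(A_{i-|K|}(L')\ot A_{n-i}(\zD_L)/y_K\bigr)\]
for each subset $K\subset\Pi$.
\end{Thm}

\begin{Ex}\label{Ex:annulus}
Take one interval with points $p<r<q$ and another with a point $r'$. Let $\ell=\{p,q\}$ and $\zg=\{r,r'\}$. The surface is an annulus with one $\circ$-point on each boundary component. For $L=\{\ell\}$ we have $A_1(L)=k[\xi]/(\xi^2)$ and $A_1(\zD_L)=k[y]$.

Let $n=2$, so that $\D_2=0$ and $\D_1=\D(A_2(\zD))$. The algebra $A_2(\zD)$ is spanned by the identity, the diagram with the strand $p\to q$, and the differential of the latter. So $\D_1/\D_2\simeq\D(k)$. This is the derived category of $A_1(\zD_L)/y$, and not that of $A_1(L)\ot A_1(\zD_L)$.
\end{Ex}

\subsection{Cuts without closed faces}
Sliding an endpoint of $\zD\setminus L$ over an arc of $L$ moves it past a gluing point of $Z_L$, and does not change $\zD_L$. Suppose that $L$ has no closed faces. Then finitely many backward slides bring all these endpoints to the first segments of the intervals of $Z_L$, apart from those on circles disjoint from $L$. We call the result \emph{backward sorted}.

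In a backward sorted diagram, the endpoints of $\zD\setminus L$ precede those of $L$ on every interval of $Z$, and no circle carries both kinds. Moreover, the subdiagram $\zD\setminus L$ is $\zD_L$. \emph{Forward sorting} is defined in the same way.

\begin{Prop}\label{Prop:sorted}
If $L$ has no closed faces, then each $\F_i$ is admissible in $\W_n(\zD)$ and
\[\F_i/\F_{i+1}\simeq\per(A_i(L)\ot A_{n-i}(\zD_L)),\qquad\D_i/\D_{i+1}\simeq\D(A_i(L)\ot A_{n-i}(\zD_L)).\]
Up to shift, an object $X$ with $|X\cap L|=i$ is sent to $(X\cap L)\ot(X\setminus L)$.
\end{Prop}
\begin{proof}
By Corollary \ref{Cor:slide}, sorting preserves each $\F_i$ and fixes such an $X$ modulo $\F_{i+1}$. In a backward sorted diagram no strand leads from $L$ to its complement. Therefore
\begin{equation}\label{eq:tri}
A_n(\zD)(X,Y)=0\qquad\text{if }|X\cap L|>|Y\cap L|.
\end{equation}
So the inclusion of $\F_i$ has a right adjoint, and the $i$-th quotient is given by the full subcategory on the objects with exactly $i$ arcs in $L$. A diagram between such objects is the union of a diagram of $L$ and a diagram of $\zD_L$, with no crossings between the two. Choose frames which use $e_1,\dots,e_i$ for the arcs of $L$. The Clifford algebra of $\mathbb R^n$ is the graded tensor product of those of $\mathbb R^i$ and $\mathbb R^{n-i}$. Hence the subcategory is $A_i(L)\ot A_{n-i}(\zD_L)$. Forward sorting gives the left adjoint.
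\end{proof}

\subsection{Removing a stop}\label{ss:stop}
We call $\delta=\{p,q\}$ a \emph{stop arc} if $p$ is the first endpoint on an interval and $q$ is the last endpoint on an interval. The two intervals may coincide. Then $Z_\delta$ is obtained by gluing the end of $Z$ after $q$ to the end before $p$. We do this with a small overlap. This gives an immersion $Z\to Z_\delta$ under which $p$ lies just before $q$.

The immersion creates no crossings in a diagram, because $p$ and $q$ belong to the same arc. So we may regard the morphisms of $A_n(\zD)$ as morphisms of $\N_n(Z_\delta)$. For $\delta\in X$, let $\kappa$ be the odd endomorphism of $X$ in $\N_n(Z_\delta)$ given by the short path $p\to q$ in the overlap, with the lift $v_q$. For $\delta\notin X$ put $\kappa=0$. Then $d\kappa=0=\kappa^2$. Non-trivial paths of $A(\zD)$ can enter $\delta$ only at $q$ and leave it only at $p$. Hence $\kappa$ supercommutes with $A_n(\zD)$.

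For $X\in A_n(\zD)$ and $Y\in A_n(\zD_\delta)$, let $N(X,Y)$ be spanned by the diagrams on $Z_\delta$ from $X$ to $Y$. With the differential $D\mapsto dD-(-1)^{|D|}D\circ\kappa$, it is a dg bimodule.

Follow a strand of such a diagram in $Z$ from its start. If it reaches $q$, we call the rest of the strand its \emph{tail}. A tail is determined by its length, and different strands have different tails. For finite sets of tails, write $T<T'$ if the longest element of the symmetric difference belongs to $T'$. This is a total order in which each $T$ has finitely many predecessors.

\begin{Lem}\label{Lem:tails}
The diagrams with set of tails at most $T$ span a submodule of $N(-,Y)$. Suppose that $T$ occurs and has $r$ elements, and let $Y_T\subset Y$ consist of the arcs on which no tail ends. Then the subquotient $N_T$ is the module of diagrams on $Z$ with target $Y_T\cup\{z_1,\dots,z_r\}$, where the $z_j$ are new points after $q$. In particular, $N_\emptyset$ is represented by $Y$, the module $N_T$ is represented by $Y_T\delta$ if $r=1$, and $N_T$ is acyclic if $r\ge2$.
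\end{Lem}
\begin{proof}
The action of $A_n(\zD)$ preserves the tails. Composition with $\kappa$ shortens or removes one tail.

The universal cover of the glued component is a union of consecutive copies of components of $Z$, which we call sheets. Each strand in the cover starts in a definite sheet. Since $p$ and $q$ are not both starts, a strand from an earlier sheet starts earlier. Resolving two strands from the same sheet preserves the set of tails. If the sheets differ, the overtaking strand comes from the earlier one. It has a tail, which is longer than any tail of the other strand and than both new tails. So the set of tails decreases. This proves the first claim.

The number of crossings between strands from different sheets depends only on the set of ends of the strands starting in each sheet. This set is unchanged by the action, and by resolutions within a sheet. So in $N_T$ only the crossings within a sheet matter, and we may shrink the tails to the points $z_j$, keeping their order.

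For $r=1$ we move $z_1$ to $q$, so that the path $q\to z_1$ becomes the trivial path of $\delta$. For $r\ge2$ we apply Lemma \ref{Lem:N} to the simple crossing at $z_1,z_2$.
\end{proof}

\begin{Prop}\label{Prop:stop}
Theorem \ref{Thm:cut} holds if $L$ consists of stop arcs.
\end{Prop}
\begin{proof}
The remaining arcs of $L$ are still stop arcs after one of them is cut. So we may assume that $L=\{\delta\}$. If $\delta\in X$, composition with $\kappa$ maps the diagrams of $N(X,Y)$ starting at $q$ bijectively to those starting at $p$. Hence $N(-,Y)\in\D_1^\perp$. By Lemma \ref{Lem:tails}, the cone of $Y\to N(-,Y)$ lies in $\D_1$. So $N(-,Y)$ is the image of $Y$ under the projection to $\D_1^\perp$. For $\delta\notin X$, the morphisms from $N(-,X)$ to $N(-,Y)$ are therefore computed by $N(X,Y)=A_n(\zD_\delta)(X,Y)$. Thus tensoring with $N$ is an equivalence $\D(A_n(\zD_\delta))\to\D_1^\perp$.
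\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:cut}]
Open $Z$ at one unmarked point of each closed face of $L$, and join the two new ends by a stop arc. Let $\Sigma$ be the set of these arcs, and $\zD^+$ the new arc diagram. Then $(\zD^+)_\Sigma=\zD$, and $L$ has no closed faces in $\zD^+$. The arcs of $\Sigma$ are stop arcs of $(\zD^+)_L$, and cutting them gives $\zD_L$.

Consider the quotient of $\D(A_n(\zD^+))$ by all objects meeting $\Sigma\cup L$. Dividing first by those meeting $\Sigma$ identifies it with $\D(A_n(\zD))/\D_1$, by Proposition \ref{Prop:stop}. Dividing first by those meeting $L$ identifies it with $\D(A_n(\zD_L))$, by Propositions \ref{Prop:sorted} and \ref{Prop:stop}.
\end{proof}

\subsection{Koszul complexes and the remaining strata}
The next lemma is the source of the Koszul complexes in Theorem \ref{Thm:strata}.

\begin{Lem}\label{Lem:Koszul}
Let $\ell=\{p,q\}$, where $p$ is the first endpoint on an interval and $q$ lies on the same interval. Let $O$ be the circle of $Z_\ell$ formed by $[p,q]$. Then there is a quasi-fully faithful dg functor
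\[\Theta\colon A_m(\zD_\ell)/y_O\longrightarrow A_{m+1}(\zD),\qquad X\mapsto X\ell,\]
which preserves $y_{O'}$ for every circle $O'$ of $Z$.
\end{Lem}
\begin{proof}
We first reduce to the case where $\ell$ is a stop arc. Filter $A_{m+1}(\zD)(X\ell,Y\ell)$ by the tails beyond a point just after $q$. This is Lemma \ref{Lem:tails} for an auxiliary stop arc inserted at that point. No tail ends on $\ell$. Since $p$ is first, the strand into $\ell$ is trivial or ends at $q$, and a trivial strand placed at $p$ crosses nothing. So each subquotient with a tail is stable under the simple crossing at $q,z_1$, and is acyclic. Thus opening $Z$ just after $q$ changes these complexes by a quasi-isomorphism. It does not change $\zD_\ell$.

Now $\ell$ is a stop arc, and we work in $\N_{m+1}(Z_\ell)$ as in Section \ref{ss:stop}. Let $A^j\subset A_m(\zD_\ell)$ be spanned by the diagrams which pass the gluing point of $O$ exactly $j$ times. Write $D^p$ for $D$ with a constant strand added at $p$, and put $\partial D=d(D^p)-(dD)^p$. Since $D\mapsto D^p$ is multiplicative, $\partial$ is an odd derivation along this map, and $d\partial=-\partial d$.

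Let $\lambda$ be the full turn at $p$. The proof of Lemma \ref{Lem:y} shows that $\lambda+(y_O)^p$ is closed and central. So $d\lambda=-\partial y_O$, and $\lambda$ commutes with every $D^p$. Define $\Theta$ on $A^0$ by adding the trivial path of $\ell$, and put
\[\Theta(D)=\kappa\circ\partial D\quad(D\in A^1),\qquad\Theta(\xi_OD)=\kappa\circ\lambda\circ D^p\quad(D\in A^0).\]
Let $\Theta$ vanish on $A^{\ge2}\oplus\xi_OA^{\ge1}$. The first formula breaks the passing strand into one ending at $q$ and one starting at $p$. The second adds the strand $[p,q]$ of $Z$. The product of any two such diagrams is zero. Together with the identities above, this shows that $\Theta$ is a dg functor. It is onto each morphism complex, and it preserves the $y_{O'}$. Its kernel is the sum of the cones of the maps $y_O\colon A^j\to A^{j+1}$ for $j\ge1$.

We filter these maps by tails. Let $T^+$ be obtained from $T$ by adding a turn to the longest tail. The map $T\mapsto T^+$ is strictly increasing, and $y_O$ sends diagrams with tails $T$ to diagrams with tails at most $T^+$. The subquotients with several tails are acyclic. If only one strand has a tail, it is not overtaken, so $y_O$ induces an isomorphism $N_T\to N_{T^+}$. Every single tail occurring in $A^{j+1}$ is of the form $T^+$. So the kernel is acyclic.
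\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:strata}]
\emph{Step 1: a normal form.} A slide of any endpoint over an arc of $L$ preserves the $\D_i$, by Corollary \ref{Cor:slide}. It also preserves $\zD_L$: if the sliding arc lies in $L$, then $Z_L$ only loses the unmarked segment $a$ and gains the unmarked segment $b$.

Sort backward with respect to $L'$. The complement of $L'$ becomes $\Xi=\zD_{L'}$, and slides within $\Xi$ are slides of the whole diagram. Put $E=L\setminus L'$, so that $\Xi_E=\zD_L$. The diagram $\Xi$ has no circles, and the $|E|$ cuts along $E$ create $|E|$ circles. Hence each cut creates a circle, in whatever order they are made. It follows that each arc of $E$ has both endpoints on one interval, and that no two of these arcs interlace.

Suppose that $\{p<q\}\in E$ encloses other arcs of $E$, and let $\{p'<q'\}$ be the first of them. Slide the points between $p$ and $p'$ backward over $\{p,q\}$, and then slide $p$ forward over $\{p',q'\}$. This lowers the number of nested pairs. When none is left, slide the points not enclosed by $E$ forward to the ends of the intervals.

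Now each interval of $\Xi$ begins with consecutive \emph{blocks} $p_h<\dots<q_h$, one for each arc $h$ of $E$ on it. The blocks correspond to the closed faces, and we identify $E$ with $\Pi$. We number $E$ increasingly along each interval.

\emph{Step 2: the stratification.} Order the subsets of $E$ totally. Larger sets come first, and among sets of equal size those with a smaller sum come first. The \emph{type} of $X$ is $(|X\cap L|,X\cap E)$. Order the types $(i,K)$ by decreasing $i$, and then by $K$. Adding the objects one type at a time gives a stratification which refines $(\D_i)$.

The stratum of type $(i,K)$ is the derived category of the full subcategory on the objects of this type, in the dg quotient by all earlier types. By \eqref{eq:tri} for $L'$, the bar complex \eqref{eq:bar} between two such objects involves only objects with $i-|K|$ arcs in $L'$. So this subcategory is quasi-equivalent to $A_{i-|K|}(L')\ot C$. Here $C$ is the full subcategory of $A_{n-i+|K|}(\Xi)/U$ on the objects with $X\cap E=K$, which we call \emph{$K$-objects}, and $U$ consists of the objects for which $X\cap E$ precedes $K$.

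\emph{Step 3: cutting the other blocks.} Put $H=E\setminus K$. Every object of $U$ meets $H$. We claim that $C$ does not change if we divide by all objects meeting $H$.

Form $\Xi^+$ and $\Sigma$ for the subset $H$, as in the proof of Theorem \ref{Thm:cut}. In the derived category of $\Xi^+$, let $\mathcal U$ be the localising subcategory generated by the objects which meet $\Sigma$ or for which $X\cap E$ precedes $K$. Let $\mathcal V\supset\mathcal U$ be generated by the objects meeting $\Sigma\cup H$. By Proposition \ref{Prop:stop}, we have to compare the quotients by $\mathcal U$ and $\mathcal V$. It suffices to show that every $K$-object $Y$ disjoint from $\Sigma$ is isomorphic, modulo $\mathcal U$, to an object of $\mathcal V^\perp$.

Sort $\Xi^+$ backward with respect to $H$. An endpoint of an arc of $K$ slides only over arcs of $H$ with a smaller number. By Corollary \ref{Cor:slide}, each slide preserves $\mathcal V$, preserves the subcategory generated by the objects for which $X\cap E$ precedes $K$, and fixes the $K$-objects modulo the latter. So we may replace $Y$ by its sorted version. Moreover, the sorted $K$-objects meeting $\Sigma$ lie in $\mathcal U$.

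By \eqref{eq:tri}, the sorted objects disjoint from $H$ generate the right orthogonal of those meeting $H$. This is the derived category of $(\Xi^+)_H$. In it we remove the stop arcs of $\Sigma$ one after another. This gives a morphism from $Y$ to an object of $\mathcal V^\perp$. All tails end inside the blocks of $H$, hence never on $K$. By Lemma \ref{Lem:tails}, the cone is therefore built from $K$-objects meeting $\Sigma$, so it lies in $\mathcal U$. This proves the claim.

\emph{Step 4.} By Step 3 and Theorem \ref{Thm:cut}, we may replace $C$ by the full subcategory of $A_{n-i+|K|}(\Xi_H)$ on the objects containing $K$. In $\Xi_H$, the blocks of $K$ stand at the beginning of their intervals. Apply Lemma \ref{Lem:Koszul} to them in increasing order. Each functor $\Theta$ preserves the elements $y_O$ of the earlier circles, so it remains quasi-fully faithful after the variables $\xi_O$ are adjoined. The result is $A_{n-i}(\zD_L)/y_K$.
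\end{proof}

\section{Application to Fukaya categories of symmetric powers}

From now on $(S,M,\zD)$ has no punctures, so the morphism complexes of $A_n(\zD)$ are finite dimensional. In characteristic two, the products of $n$ arcs of $\zD$ generate the partially wrapped Fukaya category of $\Sym^n(S)$, and their endomorphism algebra is $A_n(\zD)$ \cite[Theorem 1 and Proposition 11]{Au1}. Our proofs do not use this identification.

\begin{Thm}\label{Thm:Fukaya}
Let $L\subset\zD$ and $n\ge1$.
\begin{enumerate}[\rm(1)]
\item If $S(L)$ has no punctures, then for every $0\le i\le n$ there is a recollement
\[\recoll{\W_i(L)\boxtimes\W_{n-i}(\zD_L)}{\F_i}{\F_{i+1}.}\]
\item If $S(L)$ has a puncture and $0\ne\F_i\ne\W_n(\zD)$, then $\W_n(\zD)/\F_i$ is not $\Hom$-finite. In particular, the inclusion of $\F_i$ has neither a left nor a right adjoint.
\end{enumerate}
\end{Thm}

For (2) we need Euler characteristics. Order $\zD$, and choose signs $\varepsilon(x)=-\varepsilon(\bar x)$ for the endpoints. Frame each subset $X$ by $v_x=\varepsilon(x)e_j$ on its $j$-th arc. Define a $\zD\times\zD$ matrix $C=C(t)$ by summing over the basis paths of $A(\zD)$. A trivial path contributes $1$, and a path $x\to y$ of length $r$ contributes $\varepsilon(x)\varepsilon(y)t^r$.

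A lift $g$ acts on $\mathbb R^n$ with determinant $(-1)^{|g|}$. Hence
\begin{equation}\label{eq:chi}
\sum_{D\colon X\to Y}(-1)^{|D|}t^{\operatorname{length}(D)}=\det(C_{\zg\zg'})_{\zg\in X,\zg'\in Y}=(\textstyle\bigwedge^nC)_{XY}.
\end{equation}
The total length of a diagram is additive under composition and is preserved by $d$. Let $C_L$ be the principal submatrix of $C$ on $L$. The following is a version of the formula of Bessenrodt and Holm \cite{BH}.

\begin{Lem}\label{Lem:det}
We have $\det C_L=\prod_O(1-t^{|O|})$, where $O$ runs through the closed faces of $L$ and $|O|$ is the number of arrows of $A(\zD)$ on $O$. In particular, $\det C=1$.
\end{Lem}
\begin{proof}
Let $J$ be the square matrix, indexed by all endpoints, with entry $t$ at $(x,y)$ when $y$ immediately follows $x$. It is nilpotent. Let $G$ be the matrix with rows indexed by $L$ and entry $\varepsilon(x)$ at $(\ell,x)$ for $x\in\ell$. Then $C_L=1+GJ(1-J)^{-1}G^{\mathsf T}$. Moreover $G^{\mathsf T}G=1-P$, where $P$ exchanges the endpoints of each arc of $L$ and fixes the others. So
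\[\det C_L=\det\bigl(1+(1-J)^{-1}J(1-P)\bigr)=\det(1-JP).\]
The matrix $JP$ is $t$ times a partial permutation matrix, whose cycles are the closed faces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Fukaya}]
(1) We may assume that $\zD$ is backward sorted. Let $\X_j$ be the thick subcategory generated by the objects with exactly $j$ arcs in $L$. By Proposition \ref{Prop:sorted} and its proof, $\X_i\simeq\W_i(L)\boxtimes\W_{n-i}(\zD_L)$, and $(\F_{i+1},\X_i)$ is a $t$-structure on $\F_i$.

The subset $\zD\setminus L=\zD_L$ has no closed faces, because $\zD$ has none. Applying Proposition \ref{Prop:sorted} to it, we see that the subcategory $\mathcal G$ generated by $\X_0,\dots,\X_i$ is admissible in $\W_n(\zD)$. By \eqref{eq:tri}, the inclusion $\X_i\subset\mathcal G$ has a right adjoint. So the inclusions of $\X_i$ into $\W_n(\zD)$ and into $\F_i$ have right adjoints. The triple $(\F_{i+1},\X_i,\X_i^\perp\cap\F_i)$ gives the recollement.

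(2) Put $l=|L|$ and $m=|\zD|-l$. The assumption on $\F_i$ means that $1\le i\le l$ and $0\le n-i\le m-1$. Order the subsets by decreasing $|X\cap L|$ and write
\[\textstyle\bigwedge^nC=\begin{pmatrix}Q_{11}&Q_{12}\\Q_{21}&Q_{22}\end{pmatrix},\]
where the first block belongs to the generators of $\F_i$.

The part of length zero of $A_n(\zD)$ is spanned by the identities. So the normalised version of \eqref{eq:bar} is finite dimensional in each length. By \eqref{eq:chi}, the graded Euler characteristics of the morphism complexes in the quotient are the entries of $Q=Q_{22}-Q_{21}Q_{11}^{-1}Q_{12}$. If the quotient were $\Hom$-finite, then $\det Q=1/\det Q_{11}$ would be a polynomial.

Over $\mathbb Q(t)$ we can write
\[C=\begin{pmatrix}1&0\\ *&1\end{pmatrix}\begin{pmatrix}C_L&0\\0&C'\end{pmatrix}\begin{pmatrix}1&*\\0&1\end{pmatrix},\qquad\det C'=(\det C_L)^{-1}.\]
The exterior powers of the outer factors are lower and upper unitriangular. Hence
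\[\det Q_{11}=\prod_{j\ge i}\det\bigl(\textstyle\bigwedge^jC_L\ot\bigwedge^{n-j}C'\bigr)=(\det C_L)^\nu,\]
where
\[\nu=\sum_{j\ge i}\left[\binom{l-1}{j-1}\binom m{n-j}-\binom lj\binom{m-1}{n-j-1}\right]=\binom{l-1}{i-1}\binom{m-1}{n-i}>0.\]
The sum telescopes by Pascal's rule. By Lemma \ref{Lem:det}, $\det C_L$ is a non-constant polynomial, so $\det Q$ is not a polynomial. Finally, either adjoint would embed the quotient into the $\Hom$-finite category $\W_n(\zD)$.
\end{proof}

\begin{Rem}\label{Rem:graded}
For $n=1$ there are no crossings, and the proof of (1) works for any $\Z$-grading of $A(\zD)$. In a slide we keep the degrees of the paths between unmoved endpoints, and we put $|b|=1-|a|$, $|\epsilon|=0$ and $|\tau|=1$. Then $B$ is $\Z$-graded. Sorting preserves the grading $|[\alpha_1\cdots\alpha_s]|=\sum|\alpha_j|-s+1$ of the cut surface. We recover \cite[Theorem 4.1]{CJS} for every line field.
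\end{Rem}

\section{Exceptional sequences for symmetric powers}

An object $X$ is \emph{exceptional} if its $\Z/2$-graded endomorphism algebra $\Hom^*(X,X)$ is $k$. A sequence $(X_1,\dots,X_r)$ of exceptional objects is a \emph{full exceptional sequence} if it generates the category and $\Hom^*(X_j,X_i)=0$ for $i<j$.

\begin{Thm}\label{Thm:excep}
Let $S$ be connected of genus $g$ and without punctures, and let $0\le n\le|\zD|$. Then $\W_n(\zD)$ has no full exceptional sequence if and only if $S$ has exactly one $\circ$-point and $0<n<2g$. If moreover $n$ is odd, then $\W_n(\zD)$ has no exceptional object.
\end{Thm}

We begin with existence. Call an arc diagram without circles and closed faces \emph{good} if each connected component containing an arc has at least two intervals.

\begin{Lem}\label{Lem:good}
If $\zD$ is good, then $\W_n(\zD)$ has a full exceptional sequence of length $\binom{|\zD|}n$.
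\end{Lem}
\begin{proof}
We use induction on $|\zD|$, the empty diagram being clear. Let $\ell$ join two different intervals. Then $\{\ell\}$ has no closed face and $A_1(\{\ell\})=k$. By Theorem \ref{Thm:Fukaya}, $\W_n(\zD)$ is a recollement of $\W_n(\zD_\ell)$ and $\W_{n-1}(\zD_\ell)$. So it suffices to find, after slides, such an arc for which the cut diagram is good.

Take any $\ell=\{p,q\}$ joining different intervals $I\ni p$ and $I'\ni q$. Sort forward, so that $p$ and $q$ come first and $\zD_\ell=\zD\setminus\{\ell\}$. Suppose that this diagram is not good. Then, say, $I$ carries further arcs, and all of them have both endpoints on $I$. Let $\zg=\{c<\bar c\}$ be the one for which $c$ immediately follows $p$. Some arc $\beta$ interlaces $\zg$, since otherwise $[c,\bar c]$ would be a union of closed faces of $\zD$.

Slide $c$ backward over $\ell$. Now $\zg$ joins $I$ and $I'$. The two intervals created by cutting along $\zg$ are joined by $\beta$. So this cut disconnects nothing, and the cut diagram is good.
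\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:excep}]
By Lemma \ref{Lem:good}, we may assume that $Z$ is a single interval, so that $|\zD|=2g$. Add a second interval, and an arc joining it to the beginning of $Z$. The new diagram $\zD^\sharp$ is good, and $\W_n(\zD^\sharp)$ is a recollement of $\W_n(\zD)$ and $\W_{n-1}(\zD)$. In particular, $\W_{2g}(\zD)\simeq\W_{2g+1}(\zD^\sharp)$ has a full exceptional sequence. So does $\W_0(\zD)=\per k$.

The same recollements show, by induction on $n$, that $K_0(\W_n(\zD))$ is free of rank $\binom{2g}n$. By \eqref{eq:chi}, the Euler form $\chi$ has matrix $\bigwedge^nC(1)$ on the $n$-element subsets. This matrix is unimodular by Lemma \ref{Lem:det}, so the subsets form a basis of $K_0$.

Any two distinct endpoints are joined by exactly one path, in one direction or the other. Since $\varepsilon(x)+\varepsilon(\bar x)=0$, this gives $C(1)+C(1)^{\mathsf T}=0$. So $\chi$ is the $n$-th exterior power of a symplectic form.

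If $n$ is odd, then $\chi$ is skew-symmetric, and there is no exceptional object. Let $n$ be even and $0<n<2g$. Then $\chi$ is symmetric. The Gram matrix of a full exceptional sequence would be symmetric and unitriangular, so $\chi$ would be positive definite. Choose $0\ne w\in\mathbb Q^{2g}$ and an $n$-dimensional subspace $V$ with $w\in V\subset w^\perp$. The symplectic form is degenerate on $V$, so the line $\bigwedge^nV$ is isotropic for $\chi$. This is a contradiction.
\end{proof}

\begin{Ex}
Let $S$ have genus two and one $\circ$-point, and let $L$ generate one handle. By Theorem \ref{Thm:Fukaya}, $\W_2(\zD)$ is glued from $\W_2(L)$, $\W_1(L)\boxtimes\W_1(\zD_L)$ and $\W_2(\zD_L)$. The first and the last of these are equivalent to $\per k$. So $\W_2(\zD)$ has exceptional objects, although $\W_1(\zD)$ has none. By Theorem \ref{Thm:excep}, they cannot be completed to a full exceptional sequence.
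\end{Ex}

\end{document}
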